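\documentclass{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\PP}{{\cal P}}
\newcommand{\BB}{{\cal B}}
\newcommand{\NN}{{\cal N}}

\begin{document}

\title{Chaos in Temperature on the Bethe Lattice with Bimodal Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study temperature chaos in the $\pm J$ spin glass on the Bethe lattice, the case in which the free energy shift computed by Parisi and Rizzo vanishes. Using a replica expansion around the broken-symmetry solution, we find that the cost of imposing a small overlap $q$ between two temperatures is $K|q|^5$. We obtain $K$ in closed form near the critical temperature, where it is positive for every finite connectivity. The model is therefore chaotic and, contrary to what was expected, more so than the Sherrington-Kirkpatrick model, whose cost is of order $|q|^7$.
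\end{abstract}

\maketitle

\section{Introduction}

An arbitrarily small change of temperature can reshuffle the equilibrium configurations of a spin glass \cite{BM87}. In mean-field models this effect has been examined along three lines: i) replica computations for the Sherrington-Kirkpatrick (SK) model \cite{Kondor,R01,RC}, for diluted models \cite{PR} and for the SK model with site-dependent weights \cite{BPR}; ii) numerical simulations \cite{BiMa}; iii) mathematical proofs, for a class of generic even $p$-spin models \cite{Pan} and recently for the SK model \cite{AL}. For diluted models, the rigorous results known to us concern the free energy \cite{MP} and chaos with respect to the disorder \cite{DC}.

The strength of the effect is measured by the free energy cost of imposing an overlap $q$ between two temperatures. Near the critical point Rizzo and Crisanti \cite{RC} obtained $\frac{12}{35}|q|^7\Delta T^2$ for the SK model. Parisi and Rizzo \cite{PR} found that on random lattices the cost is much larger, of order $|q|^3\Delta T^2$ for $|q|\gg|\Delta T|$ and $q^2|\Delta T|^3$ in the opposite regime. Their coefficients vanish, however, for the simplest of these models, the Bethe lattice with couplings $\pm1$. For this lattice they announced that the $q^2$ term is absent to all orders, and they expected chaos to be as weak as in the SK model, since both models are locally homogeneous (see also \cite{BPR}). To our knowledge the cost has not been computed since, nor shown to be different from zero.

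In this paper we compute it. We show that the terms $q^2$, $|q|^3$ and $q^4$ are all absent, and that the coefficient of $|q|^5$ is controlled by the angle between the four-point functions of the two temperatures. This step does not use an expansion in the temperature. Near the critical point, for connectivity $M+1$ and reduced temperatures $\tau_1,\tau_2$, the result is
\beq
\Delta F_{12}(q)\simeq\frac45\,\frac{(M-1)(M^2-M+1)}{(M+1)^4}\,|q|^5\,(\tau_1-\tau_2)^2 .
\label{main}
\eeq
The bimodal Bethe lattice thus forms a third class, between the other diluted models and the SK model. Like the results of \cite{RC,PR}, ours are derived within the replica method and are not mathematical theorems.

\section{Some definitions}
\label{defs}

We consider $N$ Ising spins on a random regular graph of connectivity $M+1\geq3$, with $H_J=-\sum_{(ij)}J_{ij}\s_i\s_j$ and independent equiprobable couplings $J_{ij}=\pm1$. The free energy shift is
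\beq
\Delta F_{12}(q)=-\lim_{N\to\infty}\frac1N\,\overline{\ln\Big\langle\delta\Big(Nq-\sum_i\s_i\s_i'\Big)\Big\rangle_{\beta_1,\beta_2}}\ ,
\eeq
where $\s$ and $\s'$ are drawn from the Gibbs measures of the same sample at inverse temperatures $\beta_1$ and $\beta_2$. It is even in $q$, and we take $q>0$. With $t=\tanh\beta$ the critical point is $Mt^2=1$. We use the reduced temperature of \cite{PR},
\beq
\tau=\frac{Mt^2-1}{2(M-1)t^2}\ .
\label{tau}
\eeq
Both temperatures are below $T_c$, and the limit $q\to0$ is always taken first.

We introduce $n\to0$ replicas of each system. In the hierarchical ansatz \cite{MPV,FPV} the overlaps between two pairs of replicas that meet at level $x$ form a matrix
\beq
{\bf q}(x)=\begin{pmatrix}q_1(x)&p(x)\\ p(x)&q_2(x)\end{pmatrix}.
\label{ansatz}
\eeq
The entries are non-decreasing in $x$ and the increments $d{\bf q}$ are positive semidefinite. As usual for $n\to0$, the free energy must be maximized over these functions. We call \emph{free} the solution of the unconstrained problem.

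We need two properties of the free solution on the Bethe lattice:
\begin{itemize}
\item[(a)] replica symmetry is broken continuously at small $x$, with $q(x)\propto x$;
\item[(b)] apart from the modes that describe two-replica overlaps, the linearized cavity equation is stable, with a finite gap.
\end{itemize}
Both hold in the expansion around $T_c$ \cite{Mott,PR}, where the modes with four or more replica indices have eigenvalues at most $Mt^4\simeq1/M$. Far from $T_c$ they are hypotheses.

\section{Chaos in Temperature in the Reduced Model}
\label{reduced}

In this section we solve a two-system version of Parisi's reduced model \cite{MPV}, in which the quartic coupling is a matrix. In the next section we show that it describes the bimodal Bethe lattice at small $q$.

The replicas of each system are grouped in blocks of size $m$. The order parameter is a $2n\times2n$ matrix $R$ that is constant on each pair of blocks and zero on the diagonal blocks. Each block of system 1 has a partner in system 2, and the entry between partners is constrained to a value $\hat q\ll m$. The other entries have the form (\ref{ansatz}) with $0<x<m$. The action is
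\beq
nF=-\frac12\sum_{ab}\mu_{ab}R_{ab}^2-\frac\omega6\Tr R^3-\frac1{12}\sum_{ab}u_{ab}R_{ab}^4\ .
\label{action}
\eeq
The coefficients depend only on the systems $k,l\in\{1,2\}$ to which $a,b$ belong, and satisfy
\beq
\mu_{kk}=\frac{\omega^2m^2}{4u_{kk}}\,,\qquad
\mu_{12}=\frac{\mu_{11}+\mu_{22}}2\,,\qquad
u_{12}=\bar u\cos\theta\,,\qquad \bar u\equiv\sqrt{u_{11}u_{22}}\ .
\label{coeff}
\eeq
The first condition says that the free solution $q_k(x)=\omega x/(2u_{kk})$ reaches $x=m$ without a plateau. The second removes the source of chaos studied in \cite{PR}. The third defines the angle $\theta$. We also set
\beq
\nu_1=1/\nu_2=(u_{22}/u_{11})^{1/4},\qquad \nu=\nu_1+\nu_2\,,
\eeq
so that $u_{kk}\nu_k^2=\bar u$. We will show that for $m/\hat q\to\infty$ the shift is $\Delta F_{12}=\hat K\hat q^5$, with
\beq
\hat K_0\leq\hat K\leq6\sqrt{2-\cos\theta}\,\hat K_0\,,\qquad
\lim_{\theta\to0}\frac{\hat K}{\hat K_0}=1\,,\qquad
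\hat K_0\equiv\frac{4\bar u^2(1-\cos\theta)}{15\,\omega\,\nu}\ .
\label{bounds}
\eeq
Thus a difference between $u_{11}$ and $u_{22}$ produces no chaos by itself, while any non-zero angle does.

We regard $(x,{\bf q})$ as a continuous curve, filling each jump with a segment at constant $x$. It runs from the origin to the end point $x=m$, $q_k=\omega m/(2u_{kk})$, $p=\hat q$. Integrals without limits are taken along this curve.

Let $\Pi_A$ be the projector on the vector that is constant on block $A$ and zero elsewhere, and let $X=R+\omega^{-1}\sum_A\mu_{AA}\Pi_A$. By the second condition in (\ref{coeff}), the first two terms of (\ref{action}) equal $-\frac\omega6\Tr X^3$ plus a constant. The matrix $X$ decomposes into $2\times2$ matrices $\bm\chi(x)$, of multiplicity $-n\,dx/x^2$, and one copy of $\bm\chi(n)+n{\bf q}(n)$. Here
\beq
\bm\chi=\begin{pmatrix}\chi_1&c\\ c&\chi_2\end{pmatrix},\qquad d\bm\chi=-x\,d{\bf q}\,,
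\label{chi}
\eeq
and at the end point $c=0$ and $\chi_k=\mu_{kk}/\omega-mq_k=-u_{kk}q_k^2/\omega$. This is the variable used for spherical models in \cite{CS}. Integration by parts gives
\beq
\frac1n\Tr X^3=\frac1m\tr\bm\chi(m)^3+3\int\tr(\bm\chi^2d{\bf q})\,,\qquad
\frac1{12n}\sum_{ab}u_{ab}R_{ab}^4={\rm const}+\sum_{kl}u_{kl}\int\chi_{kl}\,q_{kl}^2\,dq_{kl}\,,
\label{traces}
\eeq
where the boundary terms do not depend on $\hat q$. We now use
\[
\tr(\bm\chi^2d{\bf q})=\sum_k\big[(\chi_k^2+c^2)\,dq_k+2\chi_kc\,dp\big]
\]
and complete the square with $\eta_k=\chi_k+u_{kk}q_k^2/\omega$. For $\hat q=0$ the maximum is at $\eta_k=0$, which is the free solution. Subtracting its free energy we obtain
\beq
\Delta F_{12}=\max\Big[-\omega(I_1+I_2)-2u_{12}\int c\,p^2dp\Big],\qquad
I_k=\int\Big[\frac{\eta_k^2+c^2}2\,dq_k+\chi_k\,c\,dp\Big].
\label{shift}
\eeq

Under $(x,{\bf q})\to\ell\,(x,{\bf q})$ we have $\bm\chi\to\ell^2\bm\chi$, and (\ref{shift}) is multiplied by $\ell^5$. Hence $\Delta F_{12}/\hat q^5$ depends on $m$ and $\hat q$ only through $m/\hat q$. It does not decrease with $m$, because any curve can be prolonged along the free solution at no cost. By appendix \ref{upper} it is bounded, so it has a limit $\hat K$.

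For the lower bound we take the curve
\beq
q_k=\nu_kp\,,\qquad x=\frac{2\bar u\,p}{\omega\nu}\,,\qquad 0\leq p\leq\hat q\,,
\label{trial}
\eeq
continued at larger $x$ by $p=\hat q$ and $q_k(x)=\max\{\nu_k\hat q,\ \omega x/(2u_{kk})\}$. This is the structure introduced in \cite{FPV} for equal temperatures and in \cite{R01} for different ones. The continuation does not contribute to (\ref{shift}), since there $c=0$, and $\eta_k=0$ wherever $dq_k\neq0$. On the part (\ref{trial}), eq.~(\ref{chi}) gives $d\eta_k/dp=x(\nu-\nu_k)=x/\nu_k$, so that
\beq
c=\frac{\bar u}{\omega\nu}(\hat q^2-p^2)\,,\qquad \eta_k=-\frac c{\nu_k}\,,\qquad
I_k=\int_0^{\hat q}\Big[\frac{c^2}2\Big(\nu_k-\frac1{\nu_k}\Big)-\frac{\bar u}\omega\,c\,p^2\Big]dp\ .
\label{ontrial}
\eeq
The terms in $c^2$ cancel in $I_1+I_2$, and we are left with
\beq
\Delta F_{12}\geq2(\bar u-u_{12})\int_0^{\hat q}c\,p^2dp=\hat K_0\,\hat q^5 .
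\eeq
The other two statements in (\ref{bounds}) follow from an upper bound valid for every admissible curve, which is derived in appendix \ref{upper}.

\section{Chaos in Temperature on the Bimodal Bethe Lattice}
\label{bethe}

The bimodal law is the only one left undecided by \cite{PR}. For a general symmetric law of the couplings, their free energy shifts are positive whenever a combination $\tilde v/\tilde\omega^2-\tilde c_{12}$ of Landau coefficients is positive. With $t_J=\tanh\beta_cJ$, $\dot t_J=J(1-t_J^2)$ and $M\overline{t_J^2}=1$, their expressions can be rearranged as
\beq
\frac{\tilde v}{\tilde\omega^2}-\tilde c_{12}
=\frac{M^2\,\overline{t_J^4}-1}{M\big(1-M\overline{t_J^4}\big)}
+\frac{M-1}M\left(\frac{\overline{t_J^2}\ \overline{\dot t_J^2}}{\big(\overline{t_J\dot t_J}\big)^2}-1\right).
\eeq
By the Cauchy-Schwarz inequality (used in the same way in \cite{BPR}) both terms are non-negative, and their sum vanishes only if $|J|$ is constant. We now turn to that case.

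\subsection{Setting up the computation}

The order parameter is a function $\rho$ of $2n$ spins, even under their global reversal. The Bethe free energy \cite{GDD,PR} is the stationary value of
\beq
-nF=\ln\Tr\rho^{M+1}-\frac{M+1}2\ln\Tr\big(\rho\,\BB^{-1}\rho\big)\,,\qquad
\BB(\s,\s')=\frac12\sum_{J=\pm1}\exp\Big[J\sum_a\beta_a\s_a\s_a'\Big].
\label{Bethe}
\eeq
The constraint is imposed by inserting a factor $\exp[\epsilon\sum_a\s_1^a\s_2^a]$ in the first trace, with $\epsilon=d\Delta F_{12}/dq$. On even functions the two values of $J$ act in the same way. Therefore $\BB$ acts as a \emph{tensor product} of ferromagnetic bonds, one for each replica. This property fails as soon as $|J|$ fluctuates.

We cut the hierarchy at a level $m$ such that
\beq
q\ll m\ll q^{5/6},
\label{window}
\eeq
and divide the replicas of each system into blocks $A$ of size $m$. The overlaps inside a block are held at their free values by a source $W_A=\exp\sum_{a<b\in A}\epsilon_{ab}\s_a\s_b$, which tends to one as $m\to0$. The overlaps between two blocks are taken constant. Both restrictions are justified below. By (a) the overlaps between blocks are $O(m)$, and we can expand in them at any temperature.

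When they vanish, the solution factorizes as $\rho_0=\prod_A\rho_A$, where $\rho_A\propto\BB_A(W_A\rho_A^M)$ is even in the spins of $A$. For each block we define an average and a replicated transfer operator (cf.~\cite{WM}):
\beq
\langle f\rangle=\frac{\Tr W_A\rho_A^{M+1}f}{\Tr W_A\rho_A^{M+1}}\,,\qquad
\PP_Af=\frac{\BB_A(W_A\rho_A^Mf)}{\BB_A(W_A\rho_A^M)}\ .
\eeq
The operator $\PP_A$ is symmetric with respect to this average. For several blocks we use the product average and $\PP=\bigotimes_A\PP_A$. Setting $\rho=\rho_0(1+f)$ with $\langle f\rangle=0$, and dropping constants and terms $O(n^2)$, eq.~(\ref{Bethe}) becomes
\beq
-nF=\frac{M+1}2\big\langle f(M-\PP^{-1})f\big\rangle+\binom{M+1}3\langle f^3\rangle+\binom{M+1}4\langle f^4\rangle+\dots
\label{expansion}
\eeq

Let $\phi_A$ be the leading odd eigenfunction of $\PP_A$ among the functions that have the permutation symmetry of the block. We call its eigenvalue $\lambda_A$ and normalize it by $\langle\phi_A^2\rangle=m$. At $T_c$ it is $\sum_{a\in A}\s_a$. For each temperature we define
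\beq
z=\lim_{m\to0}\langle\s_a\phi_A\rangle\,,\qquad
\Gamma_L=\lim_{m\to0}\frac1m\big\langle\phi_A^2\,\PP_A^L\,\phi_A^2\big\rangle\,,\qquad L=0,1,2,\dots
\label{Gamma}
\eeq
These are properties of a single free system. The number $\Gamma_L$ is an amputated four-point function, with two long legs attached to each of two sites at distance $L$. We write
\beq
f=\frac1{M+1}\sum_{A<B}R_{AB}\,\phi_A\phi_B+\psi\,,
\eeq
with $\psi$ orthogonal to all the products $\phi_A\phi_B$. The overlap between $a\in A$ and $b\in B$ is $\langle\s_a\s_b(1+f)^{M+1}\rangle\simeq z_Az_BR_{AB}$. The constraint therefore fixes the entry between partner blocks to $\hat q=q/(z_1z_2)$.

The overlaps inside the blocks being fixed, (b) allows us to eliminate $\psi$ perturbatively. The result is a sum over graphs whose vertices are distinct blocks and whose lines are factors $R_{AB}$. Every vertex has even degree, because each block can be reversed separately. The orders of magnitude are as follows:
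\begin{itemize}
\item each line is $O(m)$;
\item each vertex carries a block average with at least one sum over the replicas of the block, and is $O(m)$;
\item the sum over the blocks gives an overall factor $O(n/m)$.
\end{itemize}
A graph with $V$ vertices and $E$ lines thus contributes $O(m^{V+E-1})$ to $F$. Up to terms $O(m^6)$ only three graphs remain: the double line, the triangle and the quadruple line. They are the three terms of (\ref{action}).

The first two are read directly from (\ref{expansion}):
\beq
\mu_{kl}=\frac1{2(M+1)}\Big(M-\frac1{\lambda_k\lambda_l}\Big)\,,\qquad
\omega=\frac{M(M-1)}{(M+1)^2}\ .
\label{muomega}
\eeq
The cubic coefficient does not depend on the temperatures, since each vertex of the triangle carries only $\langle\phi_A^2\rangle=m$.

The quadruple line has two contributions. With $r=R_{AB}/(M+1)$, the term $\langle f^4\rangle$ gives $\binom{M+1}4r^4\langle\phi_A^4\rangle\langle\phi_B^4\rangle$. The second comes from the part of $\psi$ that is even, with zero mean, in both $A$ and $B$. It enters (\ref{expansion}) as
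\beq
-\frac{M+1}2\big\langle\psi(\PP^{-1}-M)\psi\big\rangle+(M+1)\binom M2r^2\big\langle\phi_A^2\phi_B^2\,\psi\big\rangle\ .
\eeq
We eliminate $\psi$ using $(\PP^{-1}-M)^{-1}=\sum_{L\geq1}M^{L-1}\PP_A^L\otimes\PP_B^L$, which converges by (b). Each term factorizes over the two blocks, and removing the means of $\phi_A^2$ and $\phi_B^2$ changes it only at relative order $m$. Adding the two contributions we find
\beq
u_{kl}=\frac6{(M+1)^4}\sum_{L\geq0}\NN_L\,\Gamma_L(T_k)\,\Gamma_L(T_l)\,,\qquad
\NN_0=\binom{M+1}4,\quad \NN_{L\geq1}=\frac{M+1}2\binom M2^2M^{L-1}.
\label{Gram}
\eeq
So $u_{kl}$ is a matrix of scalar products, and $\theta$ is the angle between the sequences $\Gamma(T_1)$ and $\Gamma(T_2)$ in the metric $\NN_L$.

We next verify the conditions (\ref{coeff}) on $\mu$. The free solution is linear through $x=m$ and must be a stationary point of (\ref{action}). This forces $\mu_{kk}=\omega^2m^2/(4u_{kk})+O(m^3)$. In particular we obtain the marginality condition (cf.~\cite{P17})
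\beq
M\lambda_k^2=1+O(m^2)\ .
\label{marginal}
\eeq
From (\ref{muomega}) it then follows that
\beq
\mu_{12}-\frac{\mu_{11}+\mu_{22}}2=\frac{(\lambda_1^{-1}-\lambda_2^{-1})^2}{4(M+1)}=O(m^4)\ .
\eeq
Both deviations from (\ref{coeff}) change $F$ by at most $O(m^6)$. This explains the cancellation found in \cite{PR}: the mixed eigenvalue is the product $\lambda_1\lambda_2$, so it is marginal whenever each system is.

It remains to check the two restrictions made at the beginning.
\begin{itemize}
\item At leading order the overlaps inside a block of system $k$ are coupled to $R$ only through $\lambda_k$. The force on them is therefore proportional to $\sum_bR_{ab}^2$. By the integration by parts used in (\ref{traces}), this sum differs from its free value by $2\int(\eta_k\,dq_k+c\,dp)$. But $\eta_k\,dq_k+c\,dp=0$ is the stationarity condition of (\ref{action}) with respect to $q_k(x)$, and it holds in particular on (\ref{ontrial}). The free values of these overlaps thus remain stationary at this order.
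\item At $\epsilon=0$ the solution is invariant under independent permutations of the different blocks, so only $\epsilon$ can make the overlap between two blocks non-constant. The corresponding modes at level $x>m$ have eigenvalues proportional to $x^2$ at small $x$ (see the appendix of \cite{PR}). Since $\epsilon=O(q^4)$, they contribute an amount of order $\epsilon^2\int_m^1dx/x^4=O(q^8/m^3)$.
\end{itemize}

In the window (\ref{window}) both $m^6$ and $q^8/m^3$ are negligible with respect to $q^5$. We can therefore apply section \ref{reduced}, and we obtain
\beq
\Delta F_{12}(q)=K|q|^5+o(|q|^5)\,,\qquad
K_0\leq K\leq6\sqrt{2-\cos\theta}\,K_0\,,\qquad
K_0=\frac{4\bar u^2(1-\cos\theta)}{15\,\omega\,\nu\,(z_1z_2)^5}\,,
\label{general}
\eeq
with $K/K_0\to1$ as $\theta\to0$. This holds at any two temperatures at which (a) and (b) are satisfied. The coefficient $K$ is positive unless the two four-point functions are parallel.

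\subsection{Temperatures Close to the Critical One}

The angle is of first order in $\tau_1-\tau_2$, so we need $\Gamma_L$ only to first order in $\tau$. At this order $\rho_A=1+\sum_{a<b}\gamma_{ab}\s_a\s_b$. The quantities $\lambda$, $z$ and $\Gamma_L$ do not change under a relabelling of the replicas of the block. Their terms linear in $\gamma_{ab}$ therefore depend only on its mean $\gamma$, and we may set
\beq
\rho_A=1+\gamma\,e_2\,,\qquad e_j\equiv\sum_{a_1<\dots<a_j}\s_{a_1}\cdots\s_{a_j}\ .
\eeq
The mean overlap is $\bar q=(M+1)\gamma$. Up to normalization $\BB_Ae_j=t^je_j$, and
\beq
e_2e_1=3e_3+(m-1)e_1\,,\qquad e_2^2=6e_4+2(m-2)e_2+\binom m2\ .
\label{algebra}
\eeq
For $m\to0$ and to first order in $\gamma$, the formula $\PP_Af=\rho_A^{-1}\BB_A(\rho_A^Mf)$ gives
\begin{align}
\PP_Ae_1&=t\,[1-(M-1)\gamma]\,e_1+3\gamma\,t\,(Mt^2-1)\,e_3\,,\\
\PP_Ae_2&=t^2[1-4(M-1)\gamma]\,e_2+6\gamma\,t^2(Mt^2-1)\,e_4\ .
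\end{align}
The last terms are $O(\tau^2)$, so $e_1$ and $e_2$ are still eigenfunctions. The first eigenvalue is $\lambda$. By (\ref{marginal}) and (\ref{tau}) we get $Mt^2=1+2(M-1)\gamma$ and $\gamma=\tau/M$. The second eigenvalue, that of the longitudinal mode, is then
\beq
\lambda'=\frac1M\Big(1-2\,\frac{M-1}M\,\tau\Big)\ .
\eeq
Since $e_1^2=m+2e_2$, we have $\langle e_1^2\rangle=m(1-\bar q)$ up to $O(m^2)$. Hence $\phi_A=e_1/z$ with $z^2=1-\bar q$. Eq.~(\ref{algebra}) gives $\langle e_2^2\rangle=-\frac m2(1-4\bar q)$, and (\ref{Gamma}) becomes
\beq
\Gamma_L=-2\,(1-2\bar q)\,\lambda'^{\,L}
=-\frac2{M^L}\Big[1-2\,\frac{M+1}M\,\tau-2\,\frac{M-1}M\,L\,\tau+O(\tau^2)\Big].
\label{Gamma1}
\eeq
An independent derivation is given in appendix \ref{cavity}.

At $\tau=0$ we need the sum
\beq
\sum_{L\geq0}\NN_LM^{-2L}=\frac{(M+1)^2M(M-1)}{24}\,,
\eeq
which gives $u_{kl}=\omega=M(M-1)/(M+1)^2$. This agrees with \cite{PR}, whose coefficients for bimodal couplings are $\tilde\omega=M/(M-1)$ and $\tilde u=M(M+1)/(M-1)^2$. Indeed $\omega=\kappa^2\tilde\omega$ and $u=\kappa^3\tilde u$, where $\kappa=(M-1)/(M+1)$ is their conversion factor to the true overlap.

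The term of (\ref{Gamma1}) proportional to $L$ changes the direction of the vector $\Gamma$. To leading order
\beq
\theta^2=4\Big(\frac{M-1}M\Big)^2(\tau_1-\tau_2)^2\,{\rm Var}\,L\,,
\eeq
where the variance is taken with the normalized weights $\NN_LM^{-2L}$. These are $(M-2)/(M+1)$ for $L=0$ and $3\kappa M^{-L}$ for $L\geq1$. The first two moments of $L$ are $3M/(M^2-1)$ and $3M/(M-1)^2$, so that
\beq
{\rm Var}\,L=\frac{3M(M^2-M+1)}{(M^2-1)^2}\,,\qquad
\theta^2=\frac{12\,(M^2-M+1)}{M(M+1)^2}\,(\tau_1-\tau_2)^2 .
\eeq
Near $T_c$ we have $\theta\to0$, $z_k\to1$, $\nu\to2$ and $\bar u\to\omega$. Eq.~(\ref{general}) then gives
\beq
K\simeq\frac{\omega\,\theta^2}{15}=\frac45\,\frac{(M-1)(M^2-M+1)}{(M+1)^4}\,(\tau_1-\tau_2)^2 ,
\label{Kc}
\eeq
with a relative error that vanishes as $\tau_1,\tau_2\to0$. This is eq.~(\ref{main}). For connectivities $3$, $4$ and $6$ the numerical factor is $4/135$, $7/160$ and $7/135$.

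\subsection{Large Connectivity}

For large $M$ the angle is small at all temperatures, and $K$ can be written in terms of the Parisi solution of the SK model. We measure $T$ in units of $T_c$, so that $t^2\simeq1/(MT^2)$. At leading order $\phi_A=e_1/z$, and (\ref{marginal}) reads $z^2=T$. Let $g(x)=\langle e_1^2\s_a\s_b\rangle$ for two replicas that meet at level $x$. This is the second derivative of their overlap on one site with respect to a field on that site. Expanding the bond to order $t^2$ we get
\beq
\Gamma_0\simeq-\frac1{T^2}\int_0^1g\,dx\,,\qquad
\Gamma_1\simeq\frac{{\cal R}(T)}M\,\Gamma_0\,,\qquad
{\cal R}(T)\equiv\frac{\int_0^1g^2dx}{2T^2\int_0^1g\,dx}\,,
\eeq
and $\Gamma_L=O(M^{-L})$. Since $\NN_1/\NN_0\simeq3M$, the angle is $\theta^2\simeq3[{\cal R}(T_1)-{\cal R}(T_2)]^2/M$. Therefore
\beq
K=\frac{2\,\bar u^2\,[{\cal R}(T_1)-{\cal R}(T_2)]^2}{5\,M\,\nu\,(T_1T_2)^{5/2}}+o(1/M)\,,\qquad u_{kk}=\frac{\Gamma_0(T_k)^2}4\ .
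\label{largeM}
\eeq
Near $T_c$ one has $g\simeq2-8\tau$ and ${\cal R}\simeq1-2\tau$, so that $K\simeq4(\tau_1-\tau_2)^2/(5M)$, in agreement with (\ref{Kc}).

At $M=\infty$ only $\Gamma_0$ survives, the angle is zero, and there is no $|q|^5$ term. The first quantity that distinguishes the two temperatures is then the six-point function $\Gamma^{(6)}=\lim\langle\phi_A^6\rangle/m$. It adds to $-nF$ the term $\sum_{ab}\Gamma_a^{(6)}\Gamma_b^{(6)}R_{ab}^6/(2\cdot6!)$. On the curve (\ref{trial}) this term gives the shift
\beq
\frac1{48}\Big(\nu_1^2\,\Gamma_1^{(6)}-\nu_2^2\,\Gamma_2^{(6)}\Big)^2\int_0^{\hat q}c\,p^4dp\ .
\label{six}
\eeq
The sixth and eighth derivatives of $\ln\cosh h$ at zero are $16$ and $-272$, so near $T_c$ we have $\Gamma^{(6)}=(16-136\tau)/z^6=16-88\tau$. From (\ref{Gamma1}), $\nu_1=1+\tau_1-\tau_2$. The bracket in (\ref{six}) is thus $-24(\tau_1-\tau_2)$ and the integral is $q^7/35$. The result is $\frac{12}{35}q^7(\tau_1-\tau_2)^2$, the value obtained in \cite{RC} from a computer-assisted expansion to ninth order. We use this only as a check of the method, since we have not verified separately that the other graphs of orders six and seven cancel.

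\section{Conclusions}

The Bethe lattice with bimodal couplings is chaotic in temperature near $T_c$ for every finite connectivity. Counting $q$ and $\Delta T$ as quantities of first order, the free energy shift is of seventh order. It is of fifth order for every other symmetric law of the couplings \cite{PR} and of ninth order in the SK model \cite{RC}.

Local homogeneity suppresses the terms up to $q^4$, but it does not make the model equivalent to SK. A change in the amplitude of the four-point function can be absorbed by rescaling the overlaps of the two systems, as in (\ref{trial}). In the SK model the amplitude is the only parameter of this function. On a lattice it also has a spatial range, which near $T_c$ is set by the longitudinal mode. The range depends on the temperature, and no rescaling compensates for its change.

The effect remains small. As a rough extrapolation, eq.~(\ref{main}) with connectivity six, $\tau_1-\tau_2=0.1$ and $q=1/2$ gives $N\Delta F_{12}=1$ only at $N\simeq6\times10^4$. This is compatible with the absence of a strong signal in the simulations of \cite{BiMa}.

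Far from $T_c$, eqs.~(\ref{general}) and (\ref{largeM}) rely on the hypotheses (a) and (b), and we have not excluded accidental zeros of $K$. Such a zero requires all the ratios $\Gamma_{L+1}/\Gamma_L$ with $L\geq1$ to coincide at the two temperatures. By (\ref{Gamma1}) these ratios are not constant. If they are analytic below $T_c$, then for a given $T_1$ the coefficient $K$ can vanish at most at isolated values of $T_2$. At large connectivity the question could be addressed by evaluating ${\cal R}(T)$ on the Parisi solution.

\appendix

\section{The Upper Bound}
\label{upper}

We bound the functional (\ref{shift}) on an arbitrary admissible curve. By (\ref{chi}), $c$ is a non-negative function of $p$, and we can define
\beq
c(p)=\int_p^{\hat q}x(p')\,dp'\,,\qquad G(p)=\int_p^{\hat q}c(p')\,dp'\ .
\eeq
Let $\pi$ be any function along the curve that goes from $0$ to $\hat q$. Since $d\chi_k=-x\,dq_k$, integration by parts gives
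\beq
\int\chi_k\,c(\pi)\,d\pi=\chi_k(0)\,G(0)-\int x\,G(\pi)\,dq_k\ .
\label{parts}
\eeq
The choice $\pi=p$ yields
\beq
I_k=\chi_k(0)\,G(0)+\int\Big[\frac{\eta_k^2}2+\frac{c(p)^2}2-x\,G(p)\Big]dq_k\ .
\label{Ik}
\eeq
At a fixed point $(x,p)$ of the curve we have
\beq
\frac d{d\pi}\Big[\frac{c(\pi)^2}2-x\,G(\pi)\Big]=c(\pi)\,[x-x(\pi)]\ .
\eeq
Because $x$ and $p$ increase together, this is non-negative for $\pi<p$ and non-positive for $\pi>p$. Replacing $p$ by any $\pi$ in (\ref{Ik}) can therefore only lower $I_k$.

Take a smooth function $y(p)$ with $y(0)=0$ and $y'>1$ for $p>0$. Define $\pi(q_k)$ by $q_k=\nu_k\,y(\pi)$ until $\pi$ reaches $\hat q$, and by $\pi=\hat q$ afterwards. For $m/\hat q$ large, $\pi$ reaches $\hat q$ before the end point. Making the replacement and using (\ref{parts}) backwards we find
\beq
I_k\geq\int\Big[\frac{\eta_k^2}2+\frac{c(\pi)^2}2+\Big(\eta_k-\frac{u_{kk}q_k^2}\omega\Big)c(\pi)\,\pi'\Big]dq_k\ .
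\eeq
We now use $\eta_k^2/2+\eta_kc\,\pi'\geq-c^2\pi'^2/2$, take $\pi$ as integration variable and rename it $p$:
\beq
I_k\geq\int_0^{\hat q}\Big[\frac{c^2}2\Big(\nu_ky'-\frac1{\nu_ky'}\Big)-\frac{\bar u}\omega\,c\,y^2\Big]dp\ .
\eeq
Since $\sum_k\nu_k=\sum_k1/\nu_k=\nu$, the bracket in (\ref{shift}) is at most
\[
\int_0^{\hat q}\Big[2\bar u\,c\,(y^2-p^2\cos\theta)-\frac{\omega\nu}2\,c^2\Big(y'-\frac1{y'}\Big)\Big]dp\ .
\]
Maximizing the integrand over $c$ gives a bound that no longer depends on the curve. Scaling $\hat q$ to one, it reads
\beq
\hat K\leq\frac{2\bar u^2}{\omega\nu}\int_0^1\frac{(y^2-p^2\cos\theta)^2}{y'-1/y'}\,dp\ .
\label{dual}
\eeq

Let $\delta=1-\cos\theta$. For $y=\sqrt{1+\delta}\,p$ the integral is $\frac45\delta\sqrt{1+\delta}$, which gives $\hat K\leq6\sqrt{1+\delta}\,\hat K_0$. At $\delta=0$ the same conclusion follows by letting the slope of $y$ decrease to one.

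For small $\delta$ a better choice is
\beq
y=p+\delta\,w(p)\,,\qquad w(p)=\frac{p^3}{3(b^2-p^2)}\,,\qquad b>1\,,
\eeq
for which $(b^2-p^2)\,w'=p^2+2pw$. At fixed $b$ the integral in (\ref{dual}) is
\beq
\delta\int_0^1\frac{(p^2+2pw)^2}{2w'}\,dp+O(\delta^2)
=\frac\delta2\int_0^1\Big(b^2p^2-\frac{p^4}3\Big)dp+O(\delta^2)
=\frac\delta2\Big(\frac{b^2}3-\frac1{15}\Big)+O(\delta^2)\ .
\eeq
Hence $\limsup_{\theta\to0}\hat K/\hat K_0\leq(5b^2-1)/4$. Letting $b\to1$ completes the derivation of (\ref{bounds}).

\section{The Four-Point Function from the Cavity Method}
\label{cavity}

To first order in $\tau$, a block with $m\to0$ describes a ferromagnetic tree in which each side branch sends an independent quenched field of zero mean and variance $\gamma=\bar q/(M+1)$. Let $s_i$ be the magnetization of site $i$ and $C_{ij}$ the connected correlation. A small field is transmitted along an edge with a factor $t(1-\tanh^2h)/(1-t^2\tanh^2h)$, where the cavity field $h$ has variance $M\gamma$. The mean of this factor is $t[1-(M-1)\gamma]=\lambda$. Its fluctuations are $O(\tau)$, so averages of products factorize to first order. For two sites at distance $L$ this gives $\overline{C_{ij}}=z^2\lambda^L$, with $z^2=1-\bar q$.

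Attach two legs of length $\ell$ to $i$ and two to $j$. The connected correlation of the four end spins is the product of the transmission factors along the legs, times
\beq
\frac{\partial^4\ln Z}{\partial h_i^2\,\partial h_j^2}=\frac{\partial^2(1-s_i^2)}{\partial h_j^2}=-2C_{ij}^2+4s_is_jC_{ij}\ .
\eeq
Since $\PP_A^\ell e_1\simeq z\lambda^\ell\phi_A$, its average is $z^4\lambda^{4\ell}\Gamma_L$. The path from $i$ to $j$ has $M+1+(M-1)L$ side branches, and each contributes $t^L\gamma$ to $\overline{s_is_j}$. Thus $\overline{s_is_j}=t^L\bar q\,(1+\kappa L)$, and to first order
\beq
\Gamma_L=-2\lambda^{2L}+4\,t^{2L}\,\bar q\,(1+\kappa L)=-\frac2{M^L}\,\big[1-2\bar q\,(1+\kappa L)\big].
\eeq
With $\bar q=(M+1)\tau/M$ this is eq.~(\ref{Gamma1}).

\end{document}
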